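# Attaining the optimal convergence rate for randomized ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A randomized ensemble, such as a random forest, is a finite substitute for an infinite ensemble trained on the same data. When $t$ classifiers are combined by majority vote, the prediction error can exceed its ideal level by an amount of order $t^{-1/2}$, and existing theory is devoted to measuring this gap. We determine how small the gap can be made by *any* use of $t$ classifiers and $m$ hold-out points. For binary classification under the usual Lipschitz condition on vote probabilities, the minimax root-mean-square excess error has exact order

$$\frac1t+\min\Big\{\frac1{\sqrt t},\ \frac1{(tm)^{2/5}}\Big\}.$$

With enough hold-out points, order $\epsilon^{-1}$ classifiers are therefore necessary and sufficient to come within $\epsilon$ of the infinite ensemble, whereas majority vote needs order $\epsilon^{-2}$. The method that attains this rate evaluates only $\mathcal O(\epsilon^{-1/2}\log(1/\epsilon))$ classifiers per prediction, which is optimal up to the logarithm. The main tool is a reverse hypercontractive inequality for recombining a bounded number of independent runs of a randomized algorithm.

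## 1 Introduction

Every user of bagging or random forests [3, 4] must decide how many classifiers to train. Each one has to be fitted, stored and evaluated, so the aim is to use as few as possible while keeping the accuracy of an infinite ensemble.

For majority vote, the answer is known. The mean error approaches its limit at rate $1/t$, but the error of a particular run fluctuates at scale $1/\sqrt t$, and this scale is sharp [7, 13]. A tolerance $\epsilon$ thus calls for order $\epsilon^{-2}$ classifiers. These results leave open whether this cost belongs to the problem or only to the voting rule. We settle this question by finding the best possible rate over all procedures.

### 1.1 Background and setup

**Randomized ensembles.** Let $\mathcal D$ be a training set in $\mathcal X\times\{0,1\}$, and let $Q_1,Q_2,\dots:\mathcal X\to\{0,1\}$ be the classifiers trained on it. The set $\mathcal D$ is held fixed throughout, and all probabilities are conditional on it. We adopt the standard model, which covers bagging, random forests, random projection ensembles and the voting Gibbs classifier.

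**A1.** *There are a measurable function $g$ and i.i.d. random objects $\xi_1,\xi_2,\dots$ such that $Q_i(x)=g(x,\mathcal D,\xi_i)$.*

The vote probability at $x$ is $\theta(x):=\mathbb E[Q_1(x)]$. The infinite ensemble predicts $1\{\theta(x)\ge 1/2\}$.

**Error rates.** Let $(X,Y)$ be an independent test point, and let $\mu$ be the law of $X$. A prediction rule is a function $\psi:\mathcal X\to[0,1]$ that gives the probability of predicting the label 1. Its error rate, and that of the infinite ensemble, are

$$\mathrm{Err}(\psi):=\mathbb E_{X,Y}\big[Y+\psi(X)(1-2Y)\big],\qquad \mathrm{err}_\infty:=\mathrm{Err}\big(1\{\theta\ge 1/2\}\big).$$

We use the total error because a constant rule makes a class-wise error vanish.

**Problem formulation.** A *procedure* receives $Q_1,\dots,Q_t$ and a hold-out set of $m\ge0$ independent copies of $(X,Y)$. It may use extra randomness, and it returns a rule $\hat\psi$ of any form. Its risk is

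$$\mathcal R(\hat\psi):=\Big(\mathbb E\big[(\mathrm{Err}(\hat\psi)-\mathrm{err}_\infty)_+^2\big]\Big)^{1/2}.$$

This is the mean-square criterion of [13], except that doing better than the infinite ensemble is not penalized. The problem is to find the smallest risk that can be guaranteed for given $t$ and $m$.

### 1.2 Contributions and related work

**The minimax rate.** Theorem 1 determines the optimal risk for all $t$ and $m$, with no logarithmic gap. With few hold-out points, no procedure improves on the $t^{-1/2}$ rate of majority vote. With order $t^{3/2}$ points, the fluctuations can be reduced to the size $1/t$ of the bias, and no further. Theorems 2 and 4 also determine the cost of prediction, up to a logarithm.

**Methodology.** The optimal method draws fewer than $t$ random sub-ensembles, softens the vote of each by a sequential stopping rule, and keeps the one with the smallest penalized hold-out error. It needs no knowledge of the vote probabilities or their smoothness. Its basic guarantee, Theorem 3, assumes only **A1**. It therefore also covers ensembles for which $\theta(X)$ is discrete.

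**An inequality for recombination.** Proposition 1 applies to any function of $s$ independent inputs with bounded differences. Such a function typically fluctuates at scale $\sqrt s$. We show that the inputs of a bounded number of runs can be recombined so that the function exceeds its mean by only $\mathcal O(1)$.

**Related work.** The $1/t$ rate for the mean error is due to Ng and Jordan [17], and its constant was found in [7, 13]. Lopes [13] proved the sharp variance bound and estimated it from one ensemble. Later, Lopes [12] proved a limit theorem and bootstrap consistency under a first-order model. The regression analogue is in [14], and a recent tuning method based on the same $t^{-1/2}$ scale is in [18]. These works keep the aggregation rule fixed.

Selecting a sub-ensemble with labeled data is an old practical idea [8, 15, 23], and compression of tree ensembles remains an active topic [21]. For smooth convex losses, $1/t$ rates follow from the arguments of Maurey, Jones and Barron [1]. Those arguments do not apply to classification error, which is neither smooth nor convex. We know of no earlier result that improves on the $t^{-1/2}$ rate in the present setting, or that gives a lower bound for all procedures.

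Several ingredients are borrowed. Lemma 1 is modeled on reverse hypercontractivity [2, 16], including the usual tensorization by the reverse Minkowski inequality. There the coordinates are resampled from the population, whereas here they must come from a finite pool. The benefit of a few choices per sample is also the theme of online thinning [9]. The stopping rule is Wald's sequential test [22]. Early stopping of votes appears in [11], and square-root savings from adaptive sampling are familiar in nested simulation [10].

**Outline.** Section 2 states the optimal rates and the recombination inequality. Section 3 gives the method and its guarantees. All proofs are in the appendix.

**Notation and terminology.** We write $y_+=\max\{y,0\}$, $y_-=(-y)_+$ and $\|U\|_r=(\mathbb E|U|^r)^{1/r}$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line. A subscript indicates dependence on a parameter.

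## 2 Theoretical results on the number of classifiers

Some regularity near the decision boundary is needed for any rate of convergence. We use the assumption of [13], with explicit constants and with the class proportions absorbed into the densities. Fix $L\ge1$.

**A2.** *For each $l\in\{0,1\}$, the measure $\mathbb P(\theta(X)\in\cdot\,,\,Y=l)$ has a density $f_l$ on $[1/4,3/4]$ that is bounded by $L$ and is $L$-Lipschitz.*

Let $\mathcal P_L$ be the class of all pairs of an ensemble and a test distribution that satisfy **A1** and **A2**.

### 2.1 The minimax rate

Define

$$\varepsilon(t,m):=\max\Big\{t^{-1},\ \min\big\{t^{-1/2},(tm)^{-2/5}\big\}\Big\},$$

where $(tm)^{-2/5}=\infty$ if $m=0$.

**Theorem 1.** *For all $t\ge1$ and $m\ge0$,*

$$c\,\varepsilon(t,m)\ \le\ \inf_{\hat\psi}\ \sup_{\mathcal P_L}\ \mathcal R(\hat\psi)\ \le\ C_L\,\varepsilon(t,m).$$

*The lower bound holds even for procedures that know $\mu$, $f_0$ and $f_1$.*

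**Remarks.** The rate has two elbows.

| Hold-out size | Minimax risk |
|---|---|
| $m\le t^{1/4}$ | $t^{-1/2}$ |
| $t^{1/4}\le m\le t^{3/2}$ | $(tm)^{-2/5}$ |
| $m\ge t^{3/2}$ | $t^{-1}$ |

Equivalently, the number of classifiers needed for a small risk $\epsilon$ is of order

$$\max\Big\{\epsilon^{-1},\ \min\big\{\epsilon^{-2},\ \epsilon^{-5/2}/m\big\}\Big\}.$$

The case $m=0$ shows that the rate of [13] is optimal for every label-free method, even with unlimited unlabeled data. In the examples used for the lower bound, $f_0$ and $f_1$ are linear. Assuming more smoothness of these densities would therefore not change the rate.

### 2.2 The cost of prediction

To count evaluations, we treat the classifiers as black boxes. Say that a procedure has *prediction cost at most $q$* if it operates in two stages. Before the test point arrives, it makes a bounded number of evaluations $Q_i(x)$, at points of its choice. Afterwards it evaluates classifiers only at $X$, possibly adaptively, and the expected number of these evaluations is at most $q$ throughout $\mathcal P_L$.

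**Theorem 2.** *For all $t$, $m$ and $q\ge1$, every procedure with prediction cost at most $q$ satisfies $\sup_{\mathcal P_L}\mathcal R(\hat\psi)\ge c/q^2$.*

**Remarks.** Risk $\epsilon$ thus requires order $\epsilon^{-1/2}$ evaluations per prediction. Theorem 4 attains this up to a logarithm, simultaneously with the rate in Theorem 1.

### 2.3 A result for general functions of independent inputs

Consider an array of i.i.d. random elements of a space $\Omega$, with $s$ rows and 50 columns. A *transversal* chooses one entry from each row, and so is a point of $\Omega^s$. For a measurable function $F$ on $\Omega^s$, let $\langle F\rangle$ be its average over all $50^s$ transversals. Let $\mathbb EF$ be its mean at $s$ i.i.d. inputs, so that $\mathbb E\langle F\rangle=\mathbb EF$. Two points of $\Omega^s$ are *neighbors* if they differ in at most one coordinate.

**Lemma 1.** *There is an absolute constant $\delta_0\in(0,1)$ with the following property. If $G>0$ and $|\log G(z)-\log G(z')|\le\delta_0$ for all neighbors $z,z'$, then*

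$$\mathbb E\big[\langle G^{4/3}\rangle^{-9}\big]\le(\mathbb EG)^{-12}.$$

The mean of $G$ may be carried by rare inputs. The lemma says that most arrays nevertheless contain enough of these inputs among their transversals. This leads to the next result, in which $S_1,\dots,S_s$ are independent, uniformly random transversals of the same array.

**Proposition 1.** *Let $U$ and $B$ be measurable functions on $\Omega^s$ with $\mathbb EU=0$ and $B\ge1$. Suppose that for all neighbors $z,z'$,*

$$|U(z)-U(z')|\le B(z)\qquad\text{and}\qquad|\log B(z)-\log B(z')|\le\delta_0/5.$$

*Then*

$$\Big\|\Big(\min_{1\le i\le s}\big\{U(S_i)+2\sqrt i\big\}\Big)_+\Big\|_2\le C\|B\|_{60}.$$

**Remarks.** Taking $B=1$, we find that any $F$ with differences bounded by 1 satisfies

$$\mathbb E\Big[\Big(\min_{i\le s}F(S_i)-\mathbb EF\Big)_+^2\Big]\le C.$$

The variance of $F$, by contrast, can be $s/4$.

Keeping the best of the 50 columns would not give this conclusion. For example, let the inputs be uniform on $\{\pm1/2\}$, and let $F(z)=-(\sum_k z_k-2\sqrt s)_+$. For large $s$, all 50 columns have $F=0$ with probability above $1/2$, while $\mathbb EF\le-c\sqrt s$.

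## 3 Methodology and guarantees

### 3.1 Selection with a hold-out set

We first describe how a sub-ensemble makes a prediction. Fix an integer $a\ge2$. At a test point, draw members of the sub-ensemble uniformly with replacement, and evaluate them until one label leads by $a$ votes. Suppose that a fraction $v$ of the members vote for 1. By the gambler's ruin formulas, the prediction is 1 with probability

$$\pi_a(v):=\frac{v^a}{v^a+(1-v)^a},$$

and the expected number of draws is at most

$$\min\big\{a^2,\ a/|2v-1|\big\}.\tag{1}$$

For $t\ge50$ and $m\ge1$, the method is as follows.

1. Put $s=\lfloor t/50\rfloor$, and arrange $50s$ of the classifiers in an $s\times50$ array.
2. Draw independent uniform transversals $S_1,\dots,S_s$. Let $v_i(x)$ be the average vote of $S_i$ at $x$, and put $\psi_i:=\pi_a(v_i)$.
3. Compute the hold-out errors $\widehat{\mathrm{Err}}(\psi_i):=\frac1m\sum_{j=1}^m|\psi_i(X_j)-Y_j|$.
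4. Return $\hat\psi:=\psi_{\hat\imath}$, where

$$\hat\imath\in\operatorname*{argmin}_{1\le i\le s}\Big\{\widehat{\mathrm{Err}}(\psi_i)+\lambda\sqrt i\Big\},\qquad\lambda:=\frac1t+\sqrt{\frac a{tm}}.$$

The selection uses at most $mt$ evaluations and $\mathcal O(mt^2)$ arithmetic operations. It involves no further training.

### 3.2 Error bounds for the method

Let $\bar e:=\mathbb E[\mathrm{Err}(\psi_1)]$ be the mean error of a sub-ensemble that has not been selected. The only other feature of the problem that enters the bound is

$$\Lambda:=a\,\mathbb E\big[e^{-a|\theta(X)-1/2|}\big].$$

This measures the concentration of $\theta(X)$ near $1/2$ at resolution $1/a$. It is always finite, and it replaces the density value that appears in the variance bound of [13].

**Theorem 3.** *Suppose only that* **A1** *holds. If $t\ge50$ and $2\le a\le2\min\{\sqrt t,m\}$, then*

$$\big\|(\mathrm{Err}(\hat\psi)-\bar e)_+\big\|_2\ \le\ C(1+\Lambda)^{3/2}\Big(\frac1t+\sqrt{\frac a{tm}}\Big).$$

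**Theorem 4.** *Suppose that* **A1** *and* **A2** *hold and that $t\ge50$. Put $\varepsilon=\varepsilon(t,m)$ and $a=\lceil\varepsilon^{-1/2}\rceil$. Use the method above if $m\ge t^{1/4}$, and return $\hat\psi=\psi_1$ otherwise. Then $\mathcal R(\hat\psi)\le C_L\,\varepsilon$, and the prediction cost is at most $C_L\,\varepsilon^{-1/2}\log(1/\varepsilon)$.*

**Remarks.** The exponent $2/5$ comes from the choice of $a$. Softening the vote creates a bias of order $a^{-2}$. About $m/a$ hold-out points lie in the softened region, and there two candidates differ by about $a/\sqrt t$. Their errors can thus be compared with precision $\sqrt{a/(tm)}$. Balancing this against the bias gives $(tm)^{-2/5}$.

The results concern rates. The constants, including the number 50, have not been optimized, and we make no claim about performance at customary ensemble sizes. We leave open the multi-class case, the use of out-of-bag points in place of a hold-out set, and the logarithm in the prediction cost.

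## Appendix A. Proofs

The proofs follow the order of the statements. The upper bound in Theorem 1 follows from Theorem 4, since it is trivial for $t<50$. We use these classical facts.

* **Hoeffding** [5]. If $v$ is an average of $s$ i.i.d. Bernoulli$(\theta)$ variables, then $\mathbb Ee^{y(v-\theta)}\le e^{y^2/(8s)}$ and $\mathbb P(|v-\theta|>\gamma)\le2e^{-2s\gamma^2}$.
* **Burkholder** [6]. For martingale differences $D_k$ and $r\ge2$, $\|\sum_kD_k\|_r^2\le C_r\sum_k\|D_k\|_r^2$.
* **Rosenthal** [19]. For i.i.d. variables $\eta_j$, $\mathbb E|\sum_{j\le m}(\eta_j-\mathbb E\eta_j)|^6\le C\{(m\mathbb E\eta_1^2)^3+m\mathbb E\eta_1^6\}$.
* **Reverse Minkowski** (see [16]). On positive variables, the functional $\|Z\|_{-9}:=(\mathbb EZ^{-9})^{-1/9}$ is superadditive.
* **Testing bounds** [20]. One has $\int\min(dP,dP')\ge\frac12(\int\sqrt{dP\,dP'})^2$, $\mathrm{TV}\le\frac12\sqrt{\chi^2}$ and $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$.

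### A.1 Proof of the lower bound in Theorem 1

In both families below, $X=(x,z)$ is uniform on $[0,1]\times\{\pm1\}$. Also, $f_1(\vartheta)=\vartheta$ and $f_0(\vartheta)=1-\vartheta$ on $[1/4,3/4]$. Hence all the examples belong to $\mathcal P_L$, and they share the same $\mu$, $f_0$ and $f_1$.

**First family: the bound $c/t$.** Divide $[0,1]$ into $M\ge4(t+m)$ equal cells, and attach a sign $\sigma_j$ to cell $j$. Each classifier draws independent variables $V_1,\dots,V_M$, uniform on $[-1,1]$, and sets

$$Q(x,z)=1\{z\sigma_j(x-V_j)>0\}\qquad\text{for $x$ in cell $j$}.$$

Then $\theta(x,z)=(1+z\sigma_jx)/2$, so $\theta(X)$ is uniform on $[0,1]$. Let $\mathbb P(Y=1|X)=\theta(X)$. For every rule $\psi$,

$$\mathrm{Err}(\psi)-\mathrm{err}_\infty=\mathbb E_X\Big[x\,\big|\psi(x,z)-1\{z\sigma_j=1\}\big|\Big].\tag{2}$$

Fix a cell $[\alpha,\beta]$ with $\beta\le1/(2\sqrt t)$. Let $P_+$ and $P_-$ be the laws of the data for the two values of its sign, with all other signs fixed.

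On this cell, a classifier equals $1\{z\sigma_j=1\}$ with probability $(1+\alpha)/2$, and it equals the opposite function with probability $(1-\beta)/2$. Its behavior on other cells is independent of this and does not involve $\sigma_j$. The Hellinger affinity for one classifier is therefore at least

$$\sqrt{(1+\alpha)(1-\beta)}\ge1-1/M-\beta^2.$$

For one hold-out point it is at least $1-1/M$. Affinities multiply, so the affinity of $P_+$ and $P_-$ is at least $1-(t+m)/M-t\beta^2\ge1/2$. Hence $\int\min(dP_+,dP_-)\ge1/8$.

Now choose all signs uniformly at random. At each point of such a cell, the absolute value in (2) has mean at least $1/16$. These cells cover $[0,1/(4\sqrt t)]$, so the mean excess error is at least $1/(512t)$. For some choice of signs, the risk is at least this large.

**Second family: the remaining bound.** We may now assume that $\varepsilon:=\min\{t^{-1/2},(tm)^{-2/5}\}\ge1/t$. Put

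$$w=\frac1{32\sqrt t},\qquad\kappa=\frac{\varepsilon\sqrt t}{32},\qquad W=\frac{\sqrt\varepsilon}4.$$

These numbers satisfy

$$w\le\kappa\le1/32,\qquad 4w\le W\le1/4,\qquad8\kappa w\le W^2.\tag{3}$$

Let $b(x)=\min\{1,8x,8(1-x)\}$ and $\varphi(y)=\min\{1,2(1-|y|)_+\}$, and write $v=x-1/2$.

The family has four members, indexed by signs $(\sigma,\tau)$. A classifier is $Q(x,z)=1\{T_z\le x\}$, where $T_{+1}$ and $T_{-1}$ are independent, and $T_z$ has distribution function

$$\theta(x,z)=x+z\sigma w\,b(x).$$

The labels follow

$$\mathbb P(Y=1|X)=x+z\tau\kappa\,\varphi\Big(\frac{v+z\sigma w}W\Big).$$

Whenever $\theta\in[1/4,3/4]$, we have $b(x)=1$ and $x=\theta-z\sigma w$. The argument of $\varphi$ is then $(\theta-1/2)/W$. Averaging over $z$ cancels both perturbations, which gives the stated $f_0$ and $f_1$.

*The four members are hard to distinguish.* Let $P_0$ be the law of the data when the thresholds are uniform and $\mathbb P(Y=1|X)=x$. Relative to $P_0$, each threshold has $\chi^2$-divergence $16w^2$. Each hold-out point has divergence at most $12\kappa^2W$, because the label perturbation is supported on an interval of length $2W$ where $x(1-x)\ge1/6$. Since $tm\varepsilon^{5/2}\le1$,

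$$1+\chi^2(P_{\sigma,\tau},P_0)\le\exp\big(32tw^2+12m\kappa^2W\big)\le e^{35/1024}<17/16.$$

Thus $\mathrm{TV}(P_{\sigma,\tau},P_0)\le1/8$ for all four members.

*No rule is good for all four.* For a rule $\psi$, regarded as a function of $(v,z)$, define

$$J=\sum_z\int|\psi-1\{v\ge0\}|\,|v|\,dv,\qquad D_\sigma=-\sum_zz\int\psi\,\varphi\Big(\frac{v+z\sigma w}W\Big)dv.$$

The excess error under $(\sigma,\tau)$ is

$$\sum_z\int\big(1\{v\ge-z\sigma w\}-\psi\big)\Big(v+z\tau\kappa\,\varphi\Big(\frac{v+z\sigma w}W\Big)\Big)dv=J-w^2+\tau\kappa D_\sigma.\tag{4}$$

Here the integral of the indicator against $\varphi$ does not depend on $z$, so it cancels in the sum.

Put $\rho(v)=\varphi((v-w)/W)-\varphi((v+w)/W)$. Then $D_+-D_-=\sum_z\int\psi\rho\,dv$ and $\int_{v\ge0}\rho\,dv=2w$. Moreover, $\rho$ vanishes for $|v|\le W/4$ and is bounded by $4w/W$, so $|\rho(v)|\le16w|v|/W^2$. It follows that

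$$D_+-D_-\ge4w-16wJ/W^2.$$

By (3), the largest of the four values in (4) is at least

$$J\Big(1-\frac{8\kappa w}{W^2}\Big)+2\kappa w-w^2\ \ge\ \kappa w=\frac\varepsilon{1024}.$$

Consider the four events that the excess error of $\hat\psi$ under $(\sigma,\tau)$ is at least $\kappa w$. They cover the sample space, so one of them has $P_0$-probability at least $1/4$. Under the corresponding law $P_{\sigma,\tau}$, its probability is at least $1/8$. The risk for that member is at least $\kappa w/\sqrt8$. ∎

### A.2 Proof of Theorem 2

Use the first family of A.1, with uniformly random signs. Put $r=1/(1500q)$, and condition on the event that the test point has $x\in[r,2r]$. This event has probability $r$.

Take $M$ so large that, with conditional probability at least $19/20$, the cell of the test point contains no hold-out point and no point of a preliminary evaluation. In that case its sign is still uniform, given everything observed so far. Given the sign, the values $Q_i(X)$ are i.i.d. Bernoulli$((1+z\sigma_jx)/2)$.

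The KL divergence between the two possible Bernoulli laws is $x\log\frac{1+x}{1-x}\le12r^2$. For $n\le10q/r$ evaluations, the total variation distance is therefore at most $\sqrt{60qr}=1/5$. Any guess of the sign based on that many evaluations is wrong with probability at least $2/5$.

By Markov's inequality, the conditional probability of making more than $10q/r$ evaluations is at most $1/10$. The prediction thus differs from $1\{z\sigma_j=1\}$ with conditional probability at least $\frac{19}{20}\cdot\frac25-\frac1{10}>\frac14$. By (2), the mean excess error is at least $r^2/4$. ∎

### A.3 Proof of Lemma 1

The hypothesis implies that $G$ is bounded above and away from zero.

First let $s=1$, and normalize so that $\mathbb EG=1$. Write the 50 observed values as $1+y_j$. The $y_j$ are i.i.d. and centered, with $|y_j|\le2\delta_0$. Let $\bar y$ and $\overline{y^2}$ be the averages of $y_j$ and $y_j^2$. Since $\bar y^2\le\overline{y^2}$, Taylor expansion gives

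$$\langle G^{4/3}\rangle=1+\tfrac43\bar y+\tfrac29\overline{y^2}+\mathcal O(\delta_0\overline{y^2}),$$

$$\langle G^{4/3}\rangle^{-9}=1-12\bar y-2\overline{y^2}+80\bar y^2+\mathcal O(\delta_0\overline{y^2}),$$

with absolute implied constants when $\delta_0$ is small. As $\mathbb E\bar y^2=\mathbb Ey_1^2/50$, the expectation of the last line is at most $1-(2/5-C\delta_0)\mathbb Ey_1^2$. This is at most 1 for a small absolute $\delta_0$.

For $s>1$, we use induction. For $z\in\Omega$, let $H(z)=\mathbb E\,G(z,\cdot)$. Let $A(z)$ be the average of $G(z,\cdot)^{4/3}$ over the transversals of rows $2,\dots,s$. The induction hypothesis says that $\|A(z)\|_{-9}\ge H(z)^{4/3}$.

Condition on the first row, with entries $z_1,\dots,z_{50}$. Since $\langle G^{4/3}\rangle=\frac1{50}\sum_jA(z_j)$, the reverse Minkowski inequality gives

$$\mathbb E\big[\langle G^{4/3}\rangle^{-9}\,\big|\,z_1,\dots,z_{50}\big]\le\Big(\frac1{50}\sum_jH(z_j)^{4/3}\Big)^{-9}.$$

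The function $H$ satisfies $|\log H(z)-\log H(z')|\le\delta_0$, and $\mathbb EH=\mathbb EG$. The case $s=1$ applied to $H$ completes the induction. ∎

### A.4 Proof of Proposition 1

**Normalization.** Let $M$ denote the minimum in the statement, and put $b=\|B\|_{60}\ge1$. Replace $U$ by $\delta_0U/(5b)$ and $B$ by $1+B/b$. The original minimum is at most $5b/\delta_0$ times the new one. It therefore suffices to prove $\mathbb EM_+^2\le C$ under the conditions

$$B\ge1,\quad\|B\|_{60}\le2,\quad|U(z)-U(z')|\le\tfrac{\delta_0}5B(z),\quad|\log B(z)-\log B(z')|\le\tfrac{\delta_0}5.$$

Each increment of the Doob martingale of $U$ is bounded in absolute value by a conditional expectation of $B$. Burkholder's inequality then gives $\|U\|_{60}\le C\sqrt s$. With $T:=s^{6/11}$, this reads

$$\mathbb E|U|^{60}\le CT^{55}.\tag{5}$$

**A test function.** Define $k(y)=1-2y$ for $y\le0$ and $k(y)=(1+y)^{-2}$ for $y\ge0$. Put

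$$G:=B\,k(U/B).$$

Since $k(y)\ge1-2y$ everywhere, we have $\mathbb EG\ge\mathbb EB-2\mathbb EU\ge1$.

Regard $\log G$ as a function of $U$ and $\log B$. Its partial derivatives are bounded in absolute value by $2/B$ and $3$, respectively. Changing first $U$ and then $B$ shows that $\log G$ differs by at most $\delta_0$ between neighbors, so Lemma 1 applies.

**The range $4\le u\le T$.** Put $y=u+U_-$ and $I=1\{-T\le U\le u/2\}$. We claim that

$$G\le2yI+4B^3/u^2+3|U|\,1\{|U|>T\}.\tag{6}$$

Indeed, if $U>u/2$, then $G\le B^3/U^2\le4B^3/u^2$. Otherwise $G\le B+2U_-$, and (6) follows from $B\le u+B^3/u^2$.

Write $|F|_*=\langle|F|^{4/3}\rangle^{3/4}$, which is a norm on functions of the transversal. Lemma 1 and Markov's inequality give

$$\mathbb P\big(|G|_*<u^{-1/4}\big)\le u^{-3}.$$

Next, $\mathbb E\langle B^4\rangle\le16$. By (5), we also have $\mathbb E\langle|U|^{4/3}1\{|U|>T\}\rangle\le CT^{-11/3}$. Markov's inequality now shows that, outside an event of probability $Cu^{-7/3}$, each of the last two terms of (6) has $|\cdot|_*$-norm at most $u^{-1/4}/4$. Consequently, outside an event of probability $Cu^{-7/3}$, the array satisfies

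$$\langle y^{4/3}I\rangle\ge c\,u^{-1/3}.\tag{7}$$

For a given transversal, let $n$ be the number of indices $i\le s$ such that $U+2\sqrt i\le u$. If $I=1$, then $u-U\ge y/2$ and $4\le u\le y\le2T$. Since $s=T^{11/6}$,

$$n\ge\min\big\{s,\lfloor(y/4)^2\rfloor\big\}\ge c\,y^{11/6}\ge c\,u^{1/2}y^{4/3}.$$

Thus (7) implies $\langle n\rangle\ge cu^{1/6}$. Given the array, the $S_i$ are independent, so

$$\mathbb P(M>u\mid\text{array})=\prod_{i\le s}\Big(1-\big\langle1\{U+2\sqrt i\le u\}\big\rangle\Big)\le e^{-\langle n\rangle}.$$

We conclude that $\mathbb P(M>u)\le Cu^{-7/3}+e^{-cu^{1/6}}$.

**The range $u\ge\max\{4,T\}$.** Using only $i=1$, the bound (5) gives $\mathbb P(M>u)\le\mathbb P(U>u/2)\le Cu^{-5}$.

Integrating the two tail bounds against $2u\,du$ proves $\mathbb EM_+^2\le C$. ∎

### A.5 Proof of Theorem 3

Since $\lambda\ge1/t$, we may assume that $t$ exceeds any given absolute constant. Note that $s\ge t/100$ and $a^2\le400s$. Each $S_i$ is marginally a sample of $s$ i.i.d. classifiers.

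**Preliminary bounds.** Put $\omega(v)=e^{-a|v-1/2|}$, and let $\varrho=\min\{v,1-v\}/\max\{v,1-v\}$. Then $\varrho\le e^{-4|v-1/2|}$, and

$$\pi_a'(v)=\frac{a\,\pi_a(v)(1-\pi_a(v))}{v(1-v)}\le4a\varrho^{a-1}\le4a\,\omega(v).$$

We also have $\omega(v')\le e^{a|v-v'|}\omega(v)$. Therefore

$$|\pi_a(v')-\pi_a(v)|\le4a|v'-v|\,e^{a|v'-v|}\,\omega(v).\tag{8}$$

Let $\psi_*=\pi_a(\theta)$. Combining (8) with Hoeffding's inequality and $a^2\le400s$ gives, for each $x$ and each $r\ge1$,

$$\|\omega(v_i(x))\|_r\le C_r\,\omega(\theta(x)),\qquad\|\psi_i(x)-\psi_*(x)\|_r\le C_r\frac a{\sqrt t}\,\omega(\theta(x)).\tag{9}$$

These bounds do not use the condition $a\le2m$.

**A good candidate exists.** For a list of $s$ classifiers with average vote $v$, define

$$U=\frac{\mathrm{Err}(\pi_a(v))-\bar e}\lambda,\qquad B=1+500\,a\int\omega(v(x))\,d\mu(x).$$

Replacing one classifier changes $v$ by at most $1/s$ at every point. Hence $\log B$ changes by at most $a/s\le200/\sqrt t$. By (8) and $\lambda\ge1/t$, the change in $U$ is at most

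$$400\,e^{a/s}\,a\int\omega(v)\,d\mu.$$

For large $t$, the hypotheses of Proposition 1 are thus satisfied. Minkowski's inequality and (9) give $\|B\|_{60}\le C(1+\Lambda)$. Therefore $M:=\min_i\{U(S_i)+2\sqrt i\}$ satisfies

$$\|M_+\|_2\le C(1+\Lambda).\tag{10}$$

**The hold-out comparisons are accurate.** Let $\eta_{ij}=(\psi_i(X_j)-\psi_*(X_j))(1-2Y_j)$, and put

$$N_i=\frac1{m\lambda}\sum_{j=1}^m\big(\eta_{ij}-\mathbb E[\eta_{ij}\mid S_i]\big).$$

Then $\widehat{\mathrm{Err}}(\psi_i)-\mathrm{Err}(\psi_i)$ equals $\lambda N_i$ plus a term that does not depend on $i$.

Recall that $\omega\le1$ and $\int\omega(\theta)\,d\mu=\Lambda/a$. By (9) and Minkowski's inequality,

$$\big\|\mathbb E[\eta_{i1}^2\mid S_i]\big\|_3\le Ca\Lambda/t,\qquad\mathbb E\eta_{i1}^6\le Ca^5\Lambda/t^3.$$

Apply Rosenthal's inequality conditionally on $S_i$. Since $a\le2m$ and $\lambda^2\ge a/(tm)$, we obtain

$$\mathbb EN_i^6\le\frac C{(m\lambda)^6}\Big\{\Big(\frac{ma\Lambda}t\Big)^3+\frac{ma^5\Lambda}{t^3}\Big\}\le C(1+\Lambda)^3.$$

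It follows that $\Gamma:=\max_i(|N_i|-\sqrt i)_+$ satisfies

$$\mathbb E\Gamma^2\le\sum_i\mathbb E\big[N_i^2\,1\{|N_i|>\sqrt i\}\big]\le\sum_i\frac{\mathbb EN_i^6}{i^2}\le C(1+\Lambda)^3.\tag{11}$$

**Conclusion.** By the definition of $\hat\imath$, for every $i\le s$,

$$U(S_{\hat\imath})+N_{\hat\imath}+\sqrt{\hat\imath}\ \le\ U(S_i)+N_i+\sqrt i.$$

Hence $U(S_{\hat\imath})\le M+2\Gamma$. The theorem follows from (10) and (11). ∎

### A.6 Proof of Theorem 4

Put $\Delta=|\theta(X)-1/2|$. Since $L\ge1$, assumption **A2** gives

$$\mathbb P(\Delta\le y)\le4Ly\qquad\text{for all }y>0.\tag{12}$$

In particular, $\Lambda\le4L$. Also, $1/t\le\varepsilon\le t^{-1/2}$, so $2\le a\le2\varepsilon^{-1/2}\le2\sqrt t$.

**Bias.** Let $p(\vartheta)=\mathbb E\pi_a(v)$, where $sv$ is Binomial$(s,\vartheta)$. By symmetry, $p(1-\vartheta)=1-p(\vartheta)$. Since $\pi_a(v)\le e^{a(v-1/2)}$, Hoeffding's inequality gives $p(1/2-y)\le Ce^{-ay}$ for $0\le y\le1/2$. Writing $d=f_0-f_1$, we have

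$$\bar e-\mathrm{err}_\infty=\int_0^{1/4}p(\tfrac12-y)\big\{d(\tfrac12-y)-d(\tfrac12+y)\big\}dy+\mathcal O(e^{-a/4}).$$

The expression in braces is at most $4Ly$ in absolute value. Therefore

$$|\bar e-\mathrm{err}_\infty|\le CL/a^2\le CL\varepsilon.\tag{13}$$

**Fluctuation.** Suppose that $m\ge t^{1/4}$. Then $\varepsilon\ge(tm)^{-2/5}$, and so $a\le2(tm)^{1/5}\le2m$. Moreover,

$$\lambda\le\varepsilon+\big(2\varepsilon^{-1/2}\varepsilon^{5/2}\big)^{1/2}\le3\varepsilon.$$

Theorem 3 and (13) give $\mathcal R(\hat\psi)\le C_L\varepsilon$.

If instead $m<t^{1/4}$, then $\varepsilon=t^{-1/2}$. By (9),

$$\|\mathrm{Err}(\psi_1)-\bar e\|_2\le\|\mathrm{Err}(\psi_1)-\mathrm{Err}(\psi_*)\|_2\le C\Lambda/\sqrt t,$$

and (13) again gives the result.

**Prediction cost.** Put $\gamma=\sqrt{(\log t)/s}$. For each $x$, Hoeffding's inequality and a union bound show that $\max_i|v_i(x)-\theta(x)|\le\gamma$ with probability at least $1-2/t$. On this event, if $|\theta(x)-1/2|>2\gamma$, then every candidate satisfies $|2v_i(x)-1|\ge|\theta(x)-1/2|$.

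By (1) and (12), the expected number of evaluations at the test point is at most

$$\frac{2a^2}t+a^2\,\mathbb P(\Delta\le2\gamma)+a\,\mathbb E\Big[\frac{1\{\Delta>2\gamma\}}\Delta\Big]\le C_L\,a\log t.$$

Here we used $a\gamma\le20\sqrt{\log t}$. Finally, $a\le2\varepsilon^{-1/2}$ and $\log t\le2\log(1/\varepsilon)$. ∎

## References

[1] A. R. Barron. Universal approximation bounds for superpositions of a sigmoidal function. *IEEE Transactions on Information Theory*, 39, 1993.

[2] C. Borell. Positivity improving operators and hypercontractivity. *Mathematische Zeitschrift*, 180, 1982.

[3] L. Breiman. Bagging predictors. *Machine Learning*, 24, 1996.

[4] L. Breiman. Random forests. *Machine Learning*, 45, 2001.

[5] S. Boucheron, G. Lugosi, and P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.

[6] D. L. Burkholder. Distribution function inequalities for martingales. *The Annals of Probability*, 1, 1973.

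[7] T. I. Cannings and R. J. Samworth. Random-projection ensemble classification. *Journal of the Royal Statistical Society, Series B*, 79, 2017.

[8] R. Caruana, A. Niculescu-Mizil, G. Crew, and A. Ksikes. Ensemble selection from libraries of models. *ICML*, 2004.

[9] R. Dwivedi, O. N. Feldheim, O. Gurel-Gurevich, and A. Ramdas. The power of online thinning in reducing discrepancy. *Probability Theory and Related Fields*, 174, 2019.

[10] M. B. Giles and A.-L. Haji-Ali. Multilevel nested simulation for efficient risk estimation. *SIAM/ASA Journal on Uncertainty Quantification*, 7, 2019.

[11] D. Hernández-Lobato, G. Martínez-Muñoz, and A. Suárez. Statistical instance-based pruning in ensembles of independent classifiers. *IEEE Transactions on Pattern Analysis and Machine Intelligence*, 31, 2009.

[12] M. E. Lopes. Estimating the algorithmic variance of randomized ensembles via the bootstrap. *The Annals of Statistics*, 47, 2019.

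[13] M. E. Lopes. Estimating a sharp convergence bound for randomized ensembles. arXiv:1303.0727.

[14] M. E. Lopes, S. Wu, and T. C. M. Lee. Measuring the algorithmic convergence of randomized ensembles: the regression setting. arXiv:1908.01251.

[15] D. D. Margineantu and T. G. Dietterich. Pruning adaptive boosting. *ICML*, 1997.

[16] E. Mossel, K. Oleszkiewicz, and A. Sen. On reverse hypercontractivity. *Geometric and Functional Analysis*, 23, 2013.

[17] A. Y. Ng and M. I. Jordan. Convergence rates of the Voting Gibbs classifier, with application to Bayesian feature selection. *ICML*, 2001.

[18] V. Porvatov, A. Dukhovny, and A. Lange. How many trees in a random forest? A revisited approach with plateau search and Optuna integration. arXiv:2606.03549.

[19] H. P. Rosenthal. On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables. *Israel Journal of Mathematics*, 8, 1970.

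[20] A. B. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.

[21] B. D. Vu and D. S. Watson. Minimax rates and spectral distillation for tree ensembles. arXiv:2605.11841.

[22] A. Wald. Sequential tests of statistical hypotheses. *The Annals of Mathematical Statistics*, 16, 1945.

[23] Z.-H. Zhou, J. Wu, and W. Tang. Ensembling neural networks: many could be better than all. *Artificial Intelligence*, 137, 2002.
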